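\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\prd}{prd}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathscr{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Regularity of representations of hereditary classes]{Castelnuovo--Mumford regularity of representations of hereditary classes}
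\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all hereditary classes of finite graphs, and more generally of finite binary relational structures, whose representations presented in finite degrees have finite Castelnuovo--Mumford regularity. They are the classes of locally bounded lettericity. The criterion does not depend on the coefficient ring, and it neither implies nor follows from local Noetherianity.
\end{abstract}

\maketitle

\section{Introduction}

Many of the categories studied in representation stability consist of finite combinatorial structures and embeddings. Finite sets give the category $\FI$, colored sets give $\FI^m$, and linear orders give $\OI$. Any class of graphs, posets or permutations which is closed under taking substructures gives a category in the same way. Two finiteness properties of such a category are basic: local Noetherianity, and finiteness of the Castelnuovo--Mumford regularity of its modules. For the first there are general combinatorial criteria in terms of well-quasi-orders, due to Sam and Snowden \cite{SS2} and to Ai and Shi \cite[Theorem 1.7]{AS}.

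The second has been established one family of categories at a time. Sam and Snowden \cite{SS1} proved it for finitely generated $\FI$-modules in characteristic zero. Church and Ellenberg \cite{CE} then showed that, over any ring, the regularity of an $\FI$-module is bounded in terms of the degrees of its generators and relations. Analogues are known for $\FI_G$ \cite{R}, for $\OI$ \cite{GL3}, and for $\FI^m$ and similar products \cite{GL2, GT}. Finitely generated modules over several further categories are treated in \cite{GL1}. This leaves the general question: \emph{for which combinatorial categories does the Church--Ellenberg theorem hold?} To our knowledge, no necessary and sufficient condition was known, even for classes of graphs.

In this paper we answer the question for all hereditary classes of structures with relations of arity at most two. A \emph{lettering} of a structure is a coloring and a linear order of its elements which together determine its relations. A class has \emph{locally bounded lettericity} if, for every $k$, its members can be colored with boundedly many colors so that the union of any $k$ color classes is lettered by some order. The obstructions are certain periodic structures, which we call \emph{locked stacks}. The simplest one is an induced matching. Precise definitions are in Subsection \ref{letterings}.

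\begin{theorem} \label{main}
Let $\C$ be a hereditary class of finite binary structures, and let $\kk$ be a nonzero commutative ring. The following are equivalent.
\begin{enumerate}
\item There is a function $b$ such that every $\C$-module $V$ presented in finite degrees satisfies $\reg(V) \leqslant b(\prd(V))$.
\item Every finitely presented $\C$-module has finite regularity.
\item The class $\C$ contains no locked stack.
\item The class $\C$ has locally bounded lettericity.
\end{enumerate}
If these conditions hold, $b$ can be chosen independently of $\kk$. If they fail, there is a $\C$-module $V$ with one generator and one relation such that $\hd_i(V) \geqslant 2i$ for all $i \geqslant 1$.
\end{theorem}

No Noetherian hypothesis is implicit in these conditions. Write $\|x\|$ for the distance from $x$ to the nearest integer. For an irrational $\alpha \in (0, 1/3)$, let $\Gamma_\alpha$ be the graph on $\Q/\Z$ in which $x$ and $y$ are adjacent when $0 < \|x-y\| < \alpha$. Let $\G_\alpha$ be the class of graphs isomorphic to finite induced subgraphs of $\Gamma_\alpha$.

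\begin{theorem} \label{circle}
The class $\G_\alpha$ satisfies the conditions of Theorem \ref{main}, but it is not locally Noetherian over any nonzero ring.
\end{theorem}

In the other direction, cographs form a locally Noetherian category by a theorem of Knudsen and Ramos \cite{KR}. They include all matchings, so they fail the conditions of Theorem \ref{main}.

The main implication is $(4) \Rightarrow (1)$. We use induction on the generation degree by means of shift functors and their cokernels, as in \cite{GL2}. For $\OI$, Gan and Li \cite{GL3} carry out such an induction by shifting and then splitting off the least element of each generator. Our setting presents two difficulties. A hereditary class has no self-embedding functor in general, so we shift by elements of a given structure, chosen one at a time with the module in hand. Moreover, the orders attached to different sets of colors need not be compatible, so there is no least element to split off. We replace it by the following fact. After shifting, the generators of top degree fall into groups which no relation connects, and all generators in one group have an element in common. A combinatorial lemma on walks reduces this global statement to one about boundedly many elements, where a single order is available.

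Section \ref{preliminaries} contains definitions, and Section \ref{shifts} develops the shift functors. In Section \ref{local} we construct local letterings for classes without locked stacks. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{consequences} gives some consequences and the proof of Theorem \ref{circle}.

\section{Preliminaries} \label{preliminaries}

\subsection{Structures and hereditary classes}
We fix a nonzero commutative ring $\kk$ and put $[n] = \{1, \ldots, n\}$. Let $\Theta$ be a finite set with an involution. A \emph{binary structure}, or simply a \emph{structure}, is a set $X$ with a function $\tau: X \times X \to \Theta$ such that the involution exchanges $\tau(x,y)$ and $\tau(y,x)$. Any finite list of unary and binary relations can be encoded in this way, by letting $\tau(x,y)$ record all relations among $x$ and $y$. An \emph{embedding} is an injection preserving $\tau$. Structures are finite unless stated otherwise.

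A \emph{hereditary class} is a nonempty class $\C$ of structures with values in a fixed $\Theta$, closed under isomorphisms and substructures. We regard it as a category whose morphisms are the embeddings.

\subsection{Letterings and stacks} \label{letterings}
For a coloring $\lambda$ of $X$ and a set $J$ of colors, put $X_J = \lambda^{-1}(J)$.

\begin{definition}
A \emph{lettering} of $X$ is a coloring $\lambda$ together with a linear order such that $\tau(x,y)$ depends only on $\lambda(x)$, $\lambda(y)$, and which of $x<y$, $x=y$, $x>y$ holds. A coloring is a \emph{$k$-local lettering} if, for every set $J$ of at most $k$ colors, some linear order $<_J$ on $X_J$ makes it a lettering of $X_J$.

Given a function $\ell$, we say that $X$ is \emph{$\ell$-local} if for every $k \geqslant 1$ it has a $k$-local lettering with at most $\ell(k)$ colors. A class has \emph{locally bounded lettericity} if there is one function $\ell$ for which all its members are $\ell$-local.
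\end{definition}

Letterings of graphs were introduced by Petkov\v{s}ek \cite{Pe}. The local version is modeled on the low tree-depth colorings of \cite{NO}.

\begin{definition}
A \emph{stack} of width $m \geqslant 1$ is a structure on $\{1,2,\ldots\} \times [m]$ in which $\tau((i,s),(j,t))$ depends only on $s$, $t$ and the sign of $j-i$. We denote this value by $\tau_0(s,t)$ if $i=j$, and by $\tau_+(s,t)$ if $i<j$. The sets $\{i\} \times [m]$ are the \emph{levels}.

An element $s$ of a subset $I \subseteq [m]$ \emph{leads} $I$ if $\tau_0(s,t) = \tau_+(s,t)$ for all $t \in I \setminus \{s\}$. The stack is \emph{locked} if no element leads $[m]$. A class \emph{contains} the stack if it contains all its finite substructures.
\end{definition}

\begin{example}
An infinite matching, with the edges as levels, is a locked stack of width $2$. The half graph, in which $(i,1)$ is adjacent to $(j,2)$ when $i \leqslant j$, is a stack which is not locked.
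\end{example}

Stacks are almost multichainable structures in the sense of Pouzet \cite{Po}. Cyclic obstructions to lettericity, called chain circuits, are studied by Alecu and Lozin \cite{AL}.

\subsection{Modules and their homology}
A \emph{$\C$-module} is a covariant functor from $\C$ to $\kk$-modules. The \emph{free} modules are the direct sums of the projective modules $M(A) = \kk\,\C(A,-)$. Let $H_0(V)(X)$ be the quotient of $V(X)$ by the images of $V(Y)$ for all $Y \subsetneq X$, and let $H_i$ be the left derived functors of $H_0$. With the convention $\sup \emptyset = -\infty$, put
\[
\hd_i(V) = \sup\{ |X| : H_i(V)(X) \neq 0 \}, \qquad \reg(V) = \sup_{i \geqslant 0} \, (\hd_i(V) - i).
\]
The module $V$ is \emph{presented in finite degrees} if $\prd(V) = \max\{\hd_0(V), \hd_1(V)\}$ is less than $\infty$.

\subsection{Cube modules}
A \emph{cube module} on a finite set $X$ is a functor $N$ from the poset of subsets of $X$ to $\kk$-modules. For $Z \subseteq X$, the Koszul complex $K(N)(Z)$ has
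\[
K_i(N)(Z) = \bigoplus_{S \subseteq Z,\ |S| = i} N(Z \setminus S),
\]
and its differential is the usual alternating sum. We denote its homology by $H_i(N)(Z)$, and define $\hd_i(N)$ and $\reg(N)$ as above. Short exact sequences of cube modules give long exact sequences in homology.

For $S \subseteq X$ and a $\kk$-module $G$, let $F(S,G)$ be the cube module which is constant with value $G$ on the sets containing $S$, and zero elsewhere. For $Z \supseteq S$, its Koszul complex is the augmented chain complex of the simplex on $Z \setminus S$. So its only homology is $H_0(F(S,G))(S) = G$.

A $\C$-module $V$ restricts to a cube module $V|_X$ on each $X \in \C$. The restriction of $M(A)$ is the direct sum of the $F(f(A), \kk)$ over all embeddings $f: A \to X$. Hence, just as for $\FI$ \cite{CE}, the Koszul complex computes homology:
\begin{equation} \label{cube}
H_i(V)(Z) \cong H_i(V|_X)(Z) \quad (Z \subseteq X), \qquad \reg(V) = \sup_{X \in \C} \reg(V|_X).
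\end{equation}

\begin{definition}
A cube module $N$ on a structure $X$ is \emph{uniform} if it extends to a functor on the category of subsets of $X$ and all embeddings between them. For integers $g \geqslant 0$ and $d \geqslant \max\{g,1\}$, we say that $N$ has \emph{type} $(g,d)$ if $\hd_0(N) \leqslant g$ and $\hd_1(N) \leqslant d$.
\end{definition}

Thus a uniform module is the restriction of a module over the hereditary class generated by $X$. If it has type $(g,d)$, a free cover of that module gives a presentation
\begin{equation} \label{presentation}
N = P/R, \qquad P = \bigoplus_{S \subseteq X,\ |S| \leqslant g} F(S, G_S),
\end{equation}
in which $R$ is generated by its values on sets of size at most $d$. We regard every $P(Z)$ as a submodule of $P(X)$. An embedding $f: Z \to Z'$ between subsets of $X$ induces a map $f_*: P(Z) \to P(Z')$ with the following properties:
\begin{itemize}
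\item $f_* R(Z) \subseteq R(Z')$;
\item $f_*$ maps $G_S$ isomorphically onto $G_{f(S)}$, and is the identity on $G_S$ if $f$ fixes $S$ pointwise.
\end{itemize}
Conversely, any cube module with a presentation \eqref{presentation} has type $(g,d)$, since $H_1(N)$ embeds in $H_0(R)$.

\section{Shift functors} \label{shifts}

\subsection{Definitions and basic properties}
Let $N$ be a cube module on $X$, and let $C \subseteq X$. The \emph{shift} $\Sigma_C N$ is the cube module $Z \mapsto N(C \cup Z)$ on $X \setminus C$. For $x \in X$ we write $\Sigma_x$ for $\Sigma_{\{x\}}$, and we let $D_x N$ be the cokernel of the natural map $N|_{X \setminus \{x\}} \to \Sigma_x N$.

The following is a form of the familiar deletion and link inequality; compare \cite{DHS} for monomial ideals and \cite{L} for shift functors.

\begin{lemma} \label{link}
For $Z \subseteq X \setminus \{x\}$ there is an exact sequence
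\[
H_i(N)(Z) \to H_i(\Sigma_x N)(Z) \to H_i(N)(Z \cup \{x\}) \to H_{i-1}(N)(Z).
\]
Consequently, $\reg(N) \leqslant \max\{ \reg(N|_{X \setminus \{x\}}),\ \reg(\Sigma_x N) + 1\}$.
\end{lemma}

\begin{proof}
The complex $K(N)(Z \cup \{x\})$ is the mapping cone of $K(N)(Z) \to K(\Sigma_x N)(Z)$.
\end{proof}

Suppose that $X$ is a structure with $|\Theta| \leqslant \theta$, and let $C$ and $Y$ be disjoint subsets. Let $Y^C$ be the structure obtained from $Y$ by adding the label $(\tau(y,c))_{c \in C}$ to each diagonal value $\tau(y,y)$. Its set of values has size at most $2\theta^{|C|+1}$. If $X$ is $\ell$-local, then refining colors by labels shows that $Y^C$ is $\theta^{|C|}\ell$-local.

\begin{lemma} \label{uniform}
Let $N$ be a uniform module of type $(g,d)$ on $X$.
\begin{enumerate}
\item The module $(\Sigma_C N)|_Y$ is uniform of type $(g,d)$ on $Y^C$.
\item If $g \geqslant 1$, then $D_x N$ is uniform of type $(g-1,d)$ on $(X \setminus \{x\})^{\{x\}}$.
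\end{enumerate}
\end{lemma}

\begin{proof}
An embedding between subsets of $Y^C$ extends by the identity on $C$ to an embedding between subsets of $X$. This gives uniformity in both cases.

Take a presentation \eqref{presentation}. Then $(\Sigma_C N)|_Y$ is the quotient of $\bigoplus_{S \subseteq C \cup Y} F(S \setminus C, G_S)$ by $(\Sigma_C R)|_Y$. Similarly, $D_x N$ is the quotient of $\bigoplus_{S \ni x} F(S \setminus \{x\}, G_S)$ by the image of $\Sigma_x R$. Both submodules are generated on sets of size at most $d$.
\end{proof}

\subsection{Choosing a shift}
Lemma \ref{link} allows us to delete an element or to shift by it, but the module decides which. The next lemma shows that a good shift can be reached whatever these decisions are.

\begin{lemma} \label{anchor}
Suppose that $X$ has a $k$-local lettering with $t$ colors, and let $N$ be a cube module on $X$. There are disjoint subsets $C, Y \subseteq X$ with $|C| \leqslant k^{k+1}t^k$ such that:
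\begin{enumerate}
\item $\reg(N) \leqslant |C| + \reg((\Sigma_C N)|_Y)$;
\item every $W \subseteq C \cup Y$ with $|W| \leqslant k$ has a linear order with the following property. For each initial segment $U$ of $W$, there is an embedding $f: W \to C \cup Y$ which maps $U$ into $C$ and fixes $W \setminus U$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $C = \emptyset$ and $Y = X$, so that (1) holds. By Lemma \ref{link}, for any $y \in Y$ at least one of two operations preserves (1): deleting $y$ from $Y$, or moving $y$ from $Y$ to $C$.

Consider pairs $(J,w)$, where $J$ is a set of at most $k$ colors and $w$ is a nonempty word in $J$ of length at most $k$. There are at most $k^{k+1}t^k$ such pairs. An \emph{occurrence} of $w$ is a $<_J$-increasing sequence in $(C \cup Y)_J$ whose colors spell $w$. If $w$ occurs, choosing each term as early as possible gives the \emph{leftmost} occurrence, which is termwise less than or equal to every other one. Call $(J,w)$ \emph{settled} if $w$ does not occur, or if its leftmost occurrence lies in $C$. Both operations keep a settled pair settled.

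We treat the pairs in order of increasing length of $w$. Suppose that $(J,w)$ is not settled. Its proper prefixes are settled, so only the last term $y$ of its leftmost occurrence lies in $Y$. Apply to $y$ an operation which preserves (1). If $y$ is moved, then $(J,w)$ becomes settled. If $y$ is deleted, we repeat the procedure with the smaller set $Y$. In the end all pairs are settled, and each has contributed at most one element to $C$.

To prove (2), let $J$ be the set of colors of $W$, and order $W$ by $<_J$. A nonempty initial segment $U$ is an occurrence of some word $w$. Map $U$ to the leftmost occurrence of $w$, and fix the other elements of $W$. This map preserves colors and is strictly increasing, so it is an embedding.
\end{proof}

\section{Local letterings} \label{local}

In this section we prove that (3) implies (4) in Theorem \ref{main}. Put $\theta = |\Theta|$. Given a coloring of $X$, call an element $x$ of $Z \subseteq X$ \emph{extreme in $Z$} if $\tau(x,y) = \tau(x,y')$ for all $y, y' \in Z \setminus \{x\}$ of the same color.

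\begin{lemma} \label{small sets}
Suppose that $\C$ contains no locked stack. For every $m$ there is a $t$ such that each $X \in \C$ has a coloring with at most $t$ colors for which every nonempty subset of size at most $m$ has an extreme element.
\end{lemma}

\begin{proof}
Given $X$, we choose subsets $W_1, W_2, \ldots$ successively. Put $U_n = W_1 \cup \cdots \cup W_{n-1}$, and let $\lambda_n(x) = (\tau(x,u))_{u \in U_n}$. If $\lambda_n$ has the required property, we stop. Otherwise, let $W_n$ be a nonempty set of size at most $m$ with no extreme element for $\lambda_n$. An element of $U_n$ is extreme in every set containing it, so $W_n$ is disjoint from $U_n$. Since $\lambda_n$ uses at most $\theta^{m(n-1)}$ colors, it suffices to bound the length of this process independently of $X$.

Suppose that there is no such bound. Enumerate each $W_n$ and apply Ramsey's theorem. We obtain arbitrarily long subsequences whose terms form the levels of a stack, and for which the partition of $W_n$ into $\lambda_n$-classes gives the same equivalence relation $\sim$ on indices for every $n$. There are finitely many possibilities for the stack and for $\sim$, so one of them occurs for all lengths. In particular, $\C$ contains this stack.

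If $t \sim t'$, then $\tau_+(s,t) = \tau_+(s,t')$ for all $s$, because $\lambda_n$ records the relations to all earlier levels. On the other hand, no element of a level is extreme in it. So for every $s$ there are indices $t \sim t'$, both different from $s$, with $\tau_0(s,t) \neq \tau_0(s,t')$. Hence no $s$ leads, and the stack is locked. This is a contradiction.
\end{proof}

\begin{lemma} \label{large sets}
Suppose that $X$ is colored so that every nonempty subset of size at most $\max\{4, 3k^2\theta\}$ has an extreme element. Then every nonempty subset $Z$ using at most $k$ colors has an extreme element.
\end{lemma}

\begin{proof}
We may assume that $|Z| \geqslant 2$. Fix colors $i,j$ occurring in $Z$, possibly equal, and a value $\gamma \in \Theta$. For $y \in Z$ of color $j$, let $L(y)$ be the set of $x \in Z \setminus \{y\}$ of color $i$ with $\tau(x,y) = \gamma$. Choose a minimal set $E_{ij\gamma}$ of such elements $y$ for which the sets $L(y)$ have the largest possible union. By minimality, each $y \in E_{ij\gamma}$ has an element $x_y \in L(y)$ lying in no $L(y')$ with $y' \in E_{ij\gamma} \setminus \{y\}$.

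Let $y \neq y'$ lie in $E_{ij\gamma}$. If $x_y \neq y'$ and $x_{y'} \neq y$, then $x_y, x_{y'}, y, y'$ are distinct, and
\[
\tau(x_y,y) = \tau(x_{y'},y') = \gamma, \qquad \tau(x_y,y') \neq \gamma, \qquad \tau(x_{y'},y) \neq \gamma.
\]
None of these four elements is extreme among them, contrary to the hypothesis. So every two-element subset of $E_{ij\gamma}$ has the form $\{y,x_y\}$. Thus $n = |E_{ij\gamma}|$ satisfies $\binom{n}{2} \leqslant n$, and $n \leqslant 3$.

The union $E$ of all the sets $E_{ij\gamma}$ is nonempty and has at most $3k^2\theta$ elements. Let $x$ be extreme in $E$. For any $y \in Z \setminus \{x\}$, there is by construction an element $y^* \in E \setminus \{x\}$ of the same color with $\tau(x,y^*) = \tau(x,y)$. Therefore $x$ is extreme in $Z$.
\end{proof}

\begin{proposition} \label{3 implies 4}
A hereditary class containing no locked stack has locally bounded lettericity.
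\end{proposition}

\begin{proof}
Fix $k$. By the two lemmas there is a $t$ such that each $X \in \C$ has a coloring $\lambda$ with at most $t$ colors, for which every nonempty set using at most $k$ colors has an extreme element.

For each nonempty set $J$ of at most $k$ colors, order $X_J$ by repeatedly removing an extreme element. Then every $x \in X_J$ has a function $\beta_{J,x}: J \to \Theta$ such that $\tau(x,y) = \beta_{J,x}(\lambda(y))$ whenever $x <_J y$. Recolor $x$ by $\lambda(x)$, $\tau(x,x)$, and all the functions $\beta_{J,x}$. This uses at most $t\theta^{1+kt^k}$ colors. Any $k$ of the new color classes lie in some $X_J$, and $<_J$ makes the new coloring a lettering of their union.
\end{proof}

\section{A proof of the main theorem} \label{proof}

\subsection{Bounding the regularity}
We begin with the lemma on walks mentioned in the introduction.

\begin{lemma} \label{walk}
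Let $S_0, \ldots, S_n$ be subsets of a finite set, all of size $g \geqslant 1$. Let $I$ be their intersection, and put $h = g - |I|$. There is a set $E \subseteq [n]$ with $|E| \leqslant 2^{h+1} - 2$ having the following property. Any linear order for which $\min S_{i-1} = \min S_i$ for all $i \in E$ satisfies
\[
\min S_0 = \min S_n \in I.
\]
In particular, if $I$ is empty, there is no such order.
\end{lemma}

\begin{proof}
We use induction on $h$. If $h = 0$, all the sets are equal and we take $E = \emptyset$.

Let $h > 0$, and let $a$ be the largest index for which $I' = S_0 \cap \cdots \cap S_a$ is different from $I$. Then $a<n$ and $I' \cap S_{a+1} = I$. By induction, at most $2^h - 2$ indices force $\min S_0 = \min S_a \in I'$. Adding the index $a+1$ forces $\min S_0 \in I' \cap S_{a+1} = I$. The same argument applied to the reversed sequence gives at most $2^h - 1$ indices which force $\min S_n \in I$. Since $I \subseteq S_0 \cap S_n$, both minima then equal $\min I$.
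\end{proof}

\begin{proposition} \label{bound}
There is an integer $B(\theta,\ell,g,d) \geqslant 0$, independent of $\kk$, with the following property. If $X$ is an $\ell$-local structure with $|\Theta| \leqslant \theta$, and $N$ is a uniform module of type $(g,d)$ on $X$, then $\reg(N) \leqslant B(\theta,\ell,g,d)$.
\end{proposition}

\begin{proof}
We use induction on $g$, for all $\theta$, $\ell$ and $d$ simultaneously. Put
\[
e = d(d+1)\theta^{2d^2}, \qquad k = 2^{g+1}(d+e), \qquad c = k^{k+1}\ell(k)^k.
\]
Choose $C$ and $Y$ as in Lemma \ref{anchor}, so that $|C| \leqslant c$. It suffices to bound the regularity of $Q = (\Sigma_C N)|_Y$, which is uniform of type $(g,d)$ on $Y^C$.

Take a presentation \eqref{presentation} of $N$. For $Z \subseteq Y$, let
\[
\pr: P(C \cup Z) \longrightarrow \overline{P}(Z) = \bigoplus_{S \subseteq Z,\ |S| = g} G_S
\]
be the projection, and put $\overline{R}(Z) = \pr R(C \cup Z)$. Let $Q' \subseteq Q$ be the submodule generated by the values of $Q$ on sets of size less than $g$. Then
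\[
\overline{Q} = Q/Q' = \overline{P}/\overline{R}.
\]
Both $Q'$ and $\overline{Q}$ are uniform on $Y^C$. The module $\overline{R}$ is generated by its values on sets of size at most $d$, so $\overline{Q}$ has type $(g,d)$.

\smallskip
\textbf{Step 1:} Let $T \subseteq Y$ with $|T| \leqslant d$. We find a set $T^+$ such that
\begin{equation} \label{plus}
T \subseteq T^+ \subseteq T \cup C, \qquad |T^+| \leqslant d+e, \qquad \overline{R}(T) = \pr R(T^+).
\end{equation}

The module $R(C \cup T)$ is the sum of the $R(C' \cup T)$ over all $C' \subseteq C$ with $|C'| \leqslant d$. If an isomorphism $C' \cup T \to C'' \cup T$ fixes $T$ pointwise, then $\pr R(C' \cup T) = \pr R(C'' \cup T)$. The structures $C' \cup T$ fall into at most $(d+1)\theta^{2d^2}$ classes under such isomorphisms. We let $T^+$ be the union of one representative from each class.

\smallskip
\textbf{Step 2:} We show that the relations split along initial segments.

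Suppose that $T^+ \subseteq W \subseteq C \cup Y$ and $|W| \leqslant k$. Order $W$ as in Lemma \ref{anchor}(2), and let $U$ be an initial segment, with corresponding embedding $f$. Let $\pi_U$ be the projection of $\overline{P}(T)$ onto the summands $G_S$ with $S \cap U = \emptyset$.

A subset $S \subseteq T^+$ satisfies $f(S) \subseteq Y$ exactly when $S \subseteq T \setminus U$, and in that case $f$ fixes $S$ pointwise. So for $r \in R(T^+)$ we have
\begin{equation} \label{split}
f_* r \in R(C \cup (T \setminus U)), \qquad \pr(f_* r) = \pi_U(\pr r).
\end{equation}
By \eqref{plus}, it follows that $\overline{R}(T)$ is stable under $\pi_U$.

If $g = 0$, take $W = U = T^+$. Then $\pi_U$ is the identity, and \eqref{split} gives $\overline{R}(T) = \overline{R}(\emptyset)$ for every $T$. Hence $Q = \overline{Q}$ is a constant cube module, and $\reg(N) \leqslant c$. This is the base of the induction. From now on we assume that $g \geqslant 1$.

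\smallskip
\textbf{Step 3:} We write $\overline{Q}$ as a direct sum of modules, each supported on the sets containing some fixed element.

For $T \subseteq Y$ with $|T| \leqslant d$, call a family of $g$-subsets of $T$ \emph{separating} if $\overline{R}(T)$ is stable under the projection onto the corresponding summands $G_S$. The separating families form a Boolean algebra. Define a graph on the $g$-subsets of $Y$ by joining $S$ and $S'$ if they lie in the same atom of this algebra for some $T$.

A connected component $\kappa$ of this graph meets the set of $g$-subsets of each $T$ in a union of atoms. As the $\overline{R}(T)$ generate $\overline{R}$, the submodule $\overline{R}$ is stable under the projection onto $\bigoplus_{S \in \kappa} F(S,G_S)$. Thus $\overline{Q} = \bigoplus_\kappa \overline{Q}_\kappa$ as a cube module, where $\overline{Q}_\kappa$ is generated by the $G_S$ with $S \in \kappa$.

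We claim that the members of $\kappa$ have a common element. Otherwise there is a walk $S_0, \ldots, S_n$ in $\kappa$ with empty intersection. Let $E$ be the set given by Lemma \ref{walk}. For $i \in E$, choose a set $T_i$ for which $S_{i-1}$ and $S_i$ lie in the same atom, and put $W = \bigcup_{i \in E} T_i^+$. Then $|W| \leqslant k$. Order $W$ as in Lemma \ref{anchor}(2), and extend this order arbitrarily to $C \cup Y$.

By Step 2, for each initial segment $U$ of $W$, the $g$-subsets of $T_i$ disjoint from $U$ form a separating family. So $S_{i-1}$ and $S_i$ meet the same initial segments of $W$. This means that $\min S_{i-1} = \min S_i$ for all $i \in E$, contradicting Lemma \ref{walk}. The claim follows.

\smallskip
\textbf{Step 4:} We apply the induction hypothesis twice. Put $\theta' = 2\theta^{c+2}$ and $\ell' = \theta^{c+1}\ell$.

Let $x$ be a common element of the members of $\kappa$. Then $\overline{Q}_\kappa$ vanishes on the subsets of $Y \setminus \{x\}$. Hence $\Sigma_x \overline{Q}_\kappa = D_x \overline{Q}_\kappa$, which is a direct summand of $D_x \overline{Q}$. By Lemma \ref{uniform}, the module $D_x \overline{Q}$ is uniform of type $(g-1,d)$ on $(Y \setminus \{x\})^{C \cup \{x\}}$. Lemma \ref{link} and the induction hypothesis give
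\[
\reg(\overline{Q}) = \max_\kappa \reg(\overline{Q}_\kappa) \leqslant B_1, \qquad \text{where } B_1 = 1 + B(\theta',\ell',g-1,d).
\]

The long exact sequence of $0 \to Q' \to Q \to \overline{Q} \to 0$ now shows that
\[
\hd_1(Q') \leqslant \max\{\hd_1(Q), \hd_2(\overline{Q})\} \leqslant d', \qquad \text{where } d' = \max\{d, B_1+2\}.
\]
So $Q'$ is uniform of type $(g-1,d')$ on $Y^C$, and the induction hypothesis applies to it as well. We conclude that
\[
\reg(N) \leqslant c + \max\{\reg(\overline{Q}), \reg(Q')\} \leqslant c + \max\{B_1,\ B(\theta',\ell',g-1,d')\}. \qedhere
\]
\end{proof}

\subsection{Modules of infinite regularity}
For $A \in \C$, let $V_A$ be the cokernel of the map $M(A) \to M(\emptyset)$. Thus $V_A(X) = 0$ if $A$ embeds in $X$, and $V_A(X) = \kk$ otherwise.

\begin{proposition} \label{lower bound}
If $\C$ contains a locked stack, there is an $A \in \C$ such that $\hd_n(V_A) \geqslant 2n$ for all $n \geqslant 1$.
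\end{proposition}

\begin{proof}
Choose a locked stack in $\C$ of minimal width $m$. Then $m \geqslant 2$. Let $A$ be the union of its first $r = m^m m! + 1$ levels.

\smallskip
\textbf{Step 1:} We show that $A$ does not embed in a finite subset $Z$ of the stack which contains no full level.

By minimality, every nonempty proper subset of $[m]$ has a leading element. Removing leading elements one by one, we can order such a subset so that $\tau_0(s,t) = \tau_+(s,t)$ whenever $s$ precedes $t$. Color $(i,s) \in Z$ by $s$, and order $Z$ first by level and then by these orders. This is a lettering with $m$ colors. It therefore suffices to show that $A$ has no lettering with $m$ colors.

Suppose that it has one. By the pigeonhole principle there are levels $i<j$ such that the map $(i,s) \mapsto (j,s)$ preserves colors and order. Write $a_s = (i,s)$ and $b_s = (j,s)$. If $a_s < b_s$ for some $s$, choose among these the $s$ with $a_s$ least. Otherwise choose the $s$ with $a_s$ greatest. We check that $a_s$ does not lie between $a_t$ and $b_t$ for any $t \neq s$.
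\begin{itemize}
\item If $a_t < a_s < b_t$, we are in the first case, and $t$ contradicts the minimality of $a_s$.
\item If $b_t < a_s < a_t$, then $b_s < b_t < a_s$. So we are in the second case, and $t$ contradicts the maximality of $a_s$.
\end{itemize}
Since $a_t$ and $b_t$ have the same color, we get $\tau(a_s,a_t) = \tau(a_s,b_t)$ for all $t \neq s$. Thus $s$ leads $[m]$, a contradiction.

\smallskip
\textbf{Step 2:} We find a shift of $V_A$ whose homology can be computed.

A word $w$ in the alphabet $[m] \cup \{*\}$ determines a subset $X_w$ of the stack. The $i$-th level of $X_w$ is full if the $i$-th letter is $*$, and omits exactly the element $(i,s)$ if that letter is $s$. If $w'$ is a subsequence of $w$, then $X_{w'}$ embeds in $X_w$. Let $u$ be the word $(1\,2 \cdots m)^{|A|}$. Every word in $[m]$ of length at most $|A|$ is a subsequence of $u$.

The structure $A$ does not embed in $X_u$ by Step 1, but it embeds in $X_{(u*)^r u}$. Let $j$ be the largest integer such that $A$ does not embed in $X_{(u*)^j u}$. Put
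\[
X = X_{(u*)^j\, u\, *^n\, u}.
\]
Let $Y$ be the union of the $n$ levels corresponding to $*^n$, and let $C = X \setminus Y$.

Let $Z \subseteq Y$. If $Z$ contains a full level, then $C \cup Z$ contains a copy of $X_{(u*)^{j+1}u}$, and hence of $A$. Otherwise $C \cup Z$ is contained in $X_{(u*)^j v}$ for some word $v$ in $[m]$. A copy of $A$ in this structure would meet at most $|A|$ levels, and would therefore give a copy of $A$ in $X_{(u*)^j u}$. So the cube module $N = \Sigma_C(V_A|_X)$ has value $0$ on the sets containing a full level, and value $\kk$ on all other subsets of $Y$.

It follows that $K(N)(Y)$ is a tensor product of $n$ complexes, one for each level. Each factor is the augmented chain complex of a simplex with its term in degree $0$ removed, and so is homotopy equivalent to $\kk$ placed in degree $1$. Hence $H_n(N)(Y) \cong \kk$. Applying the exact sequence of Lemma \ref{link} once for each element of $C$, we find $C' \subseteq C$ with $H_n(V_A)(Y \cup C') \neq 0$. Therefore $\hd_n(V_A) \geqslant |Y| = mn \geqslant 2n$.
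\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). Proposition \ref{lower bound} shows that (2) implies (3), and gives the last assertion. Proposition \ref{3 implies 4} shows that (3) implies (4).

Finally, suppose that all members of $\C$ are $\ell$-local. Let $V$ be presented in finite degrees, and put $d = \max\{\prd(V),1\}$. Every $V|_X$ is uniform of type $(d,d)$. By \eqref{cube} and Proposition \ref{bound}, we have $\reg(V) \leqslant B(|\Theta|,\ell,d,d)$. So (4) implies (1), with a bound independent of $\kk$.
\end{proof}

\section{Some consequences} \label{consequences}

\subsection{Abelian categories of modules}

\begin{corollary} \label{abelian}
Suppose that $\C$ contains no locked stack. Then the $\C$-modules presented in finite degrees form an abelian category. If $\kk$ is Noetherian, so do the finitely presented $\C$-modules.
\end{corollary}

\begin{proof}
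Let $\varphi$ be a map between modules presented in finite degrees. Its cokernel is also presented in finite degrees. By Theorem \ref{main}, the source, target and cokernel have $\hd_i < \infty$ for all $i$. The long exact sequences give the same conclusion for the image, and then for the kernel.

The class $\C$ has finitely many isomorphism types of each size. So, over a Noetherian ring, a module is finitely presented exactly when it is presented in finite degrees and its values are finitely generated. The second assertion follows.
\end{proof}

\begin{example}
Condition (4) holds whenever all members of $\C$ have letterings with a bounded number of colors. This covers $\FI^m$, $\OI^m$, words over a finite alphabet, threshold graphs, and the geometric grid classes of permutations \cite{AABRV}. Condition (3) fails for forests, cographs, equivalence relations and layered permutations, each of which contains a locked stack of width $2$.
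\end{example}

\subsection{Circular-arc graphs}

\begin{proof}[Proof of Theorem \ref{circle}]
\textbf{Step 1:} We construct a $k$-local lettering of $\Gamma_\alpha$ with finitely many colors, for each $k \geqslant 2$.

Choose $\varepsilon = 1/t$, with $t$ a positive integer, so small that $k\varepsilon < 1/4$ and $k\varepsilon < \|n\alpha\|$ for $1 \leqslant n \leqslant k$. Give the points of $[p\varepsilon, (p+1)\varepsilon)$ the color $p \in \Z/t\Z$. Draw an arrow $p \to q$ if $\|(q-p)\varepsilon - \alpha\| < \varepsilon$. Let $x \neq y$ have colors $p$ and $q$. If there is no arrow between $p$ and $q$, then adjacency of $x$ and $y$ depends only on $p$ and $q$. If $p \to q$, then $y - x \equiv \alpha + \eta \pmod{\Z}$ with $|\eta| < 2\varepsilon$, and $x,y$ are adjacent exactly when $\eta < 0$.

Let $J$ be a set of at most $k$ colors. Suppose that a cycle of arrows in $J$ has $n$ more forward than backward arrows. Then $|n| \leqslant k$ and $\|n\alpha\| < k\varepsilon$, so $n=0$. Hence there are integers $n_p$, for $p \in J$, such that $n_q = n_p+1$ whenever $p \to q$.

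Consider one connected component of $J$. The points $x - n_p\alpha$, with $x$ of color $p$ in this component, are distinct and lie in an arc of length less than $1/2$. Lift them to real numbers $h(x)$ in an interval of that length. When $p \to q$, the number $\eta$ above is $h(y) - h(x)$. Ordering each component by $h$, and concatenating these orders, therefore gives a lettering.

\smallskip
\textbf{Step 2:} We show that finite subgraphs can force upper bounds on distances.

Fix $r \geqslant 1$. For a large integer $q$, let $X$ be the subgraph on $\frac{1}{q}\Z/\Z$, which we identify with $\Z/q\Z$. Two vertices are adjacent when they differ by at most $p = \lfloor q\alpha \rfloor$. Write $rp = aq + j$ with $0 \leqslant j < q$. For large $q$ we have $a = \lfloor r\alpha \rfloor$, and $j/q$ tends from below to the fractional part $\{r\alpha\}$. We claim that every embedding $f: X \to \Gamma_\alpha$ satisfies
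\begin{equation} \label{distance}
\|f(j) - f(0)\| < \{r\alpha\}.
\end{equation}

For adjacent $i$ and $i'$, let $\Delta(i,i') \in (-\alpha,\alpha)$ represent $f(i') - f(i)$. Since $3\alpha < 1$, the function $\Delta$ is additive on triangles. Put $\delta_i = \Delta(i,i+1)$ and
\[
\sigma_i = \delta_i + \cdots + \delta_{i+p} = \delta_i + \Delta(i+1,i+p+1) = \Delta(i,i+p) + \delta_{i+p}.
\]
The vertices $i$ and $i+p+1$ are not adjacent, so $|\sigma_i| > \alpha$. Thus both summands in each of the last two expressions have the sign of $\sigma_i$. In particular, $\Delta(i+1,i+p+1)$ has the sign of both $\sigma_i$ and $\sigma_{i+1}$. After a reflection, we may therefore assume that all $\delta_i$ are positive.

The winding number $\omega = \sum_{i \in \Z/q\Z} \delta_i$ is a positive integer, and
\[
p\,\omega = \sum_{i \in \Z/q\Z} \Delta(i,i+p) < q\alpha < p+1.
\]
Hence $\omega = 1$. It follows that
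\[
a + \delta_0 + \cdots + \delta_{j-1} = \sum_{s=0}^{r-1} \Delta(sp, sp+p) < r\alpha,
\]
which proves \eqref{distance}.

\smallskip
\textbf{Step 3:} We exhibit a submodule which is not finitely generated.

Choose $r_0, r_1, \ldots$ with $0 < \{r_0\alpha\} < \{r_1\alpha\} < \cdots < \alpha$. For $n \geqslant 1$, apply Step 2 to $r_n$, with $q$ so large that $j/q > \{r_{n-1}\alpha\}$. This gives a graph $X_n$ with an ordered edge $e_n = (0,j)$. By \eqref{distance}, for $n<n'$ no embedding $X_n \to X_{n'}$ takes $e_n$ to $e_{n'}$.

Let $K_2$ be a single edge, and regard $e_n$ as a basis element of $M(K_2)(X_n)$. Then no $e_n$ lies in the submodule generated by the earlier ones. So $M(K_2)$ is not Noetherian.
\end{proof}

By Corollary \ref{abelian}, the finitely presented $\G_\alpha$-modules over a field nevertheless form an abelian category.

\begin{remark}
Theorem \ref{main} also applies to some relations of higher arity. Suppose that a class is the image of $\C$ under a functor which preserves underlying sets and maps. Then its modules pull back to $\C$-modules with the same cube modules, so the bound (1) for $\C$ gives the same bound for that class. Cyclic orders, betweenness relations and separation relations arise in this way from linear orders.

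We have not obtained a classification in arity three or more, because the covering argument of Lemma \ref{large sets} is specific to binary relations. We have also made no attempt to optimize the bound in Proposition \ref{bound}, which is very large.
\end{remark}

\begin{thebibliography}{AABRV}

\bibitem[AS]{AS} J. Ai and Y. Shi, \emph{The categorical graph minor conjecture and matching complexes}, arXiv:2611.27657.

\bibitem[AABRV]{AABRV} M. H. Albert, M. D. Atkinson, M. Bouvel, N. Ru\v{s}kuc and V. Vatter, \emph{Geometric grid classes of permutations}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[AL]{AL} B. Alecu and V. Lozin, \emph{Understanding lettericity I: a structural hierarchy}, preprint, 2021.

\bibitem[CE]{CE} T. Church and J. S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017).

\bibitem[DHS]{DHS} H. Dao, C. Huneke and J. Schweig, \emph{Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. 38 (2013).

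\bibitem[GL1]{GL1} W. L. Gan and L. Li, \emph{Asymptotic behaviors of representations of graded categories with inductive functors}, arXiv:1705.00882.

\bibitem[GL2]{GL2} W. L. Gan and L. Li, \emph{Castelnuovo-Mumford regularity of representations of certain product categories}, arXiv:1903.08317.

\bibitem[GL3]{GL3} W. L. Gan and L. Li, \emph{An inductive method for OI-modules}, J. Algebra 568 (2021).

\bibitem[GT]{GT} W. L. Gan and K. Ta, \emph{Bounding regularity of $\FI^m$-modules}, arXiv:2407.20428.

\bibitem[KR]{KR} B. Knudsen and E. Ramos, \emph{Robertson's conjecture and universal finite generation in the homology of graph braid groups}, Selecta Math. 30 (2024).

\bibitem[L]{L} L. Li, \emph{Homological degrees of representations of categories with shift functors}, arXiv:1507.08023.

\bibitem[NO]{NO} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez, \emph{Tree-depth, subgraph coloring and homomorphism bounds}, European J. Combin. 27 (2006).

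\bibitem[Pe]{Pe} M. Petkov\v{s}ek, \emph{Letter graphs and well-quasi-order by induced subgraphs}, Discrete Math. 244 (2002).

\bibitem[Po]{Po} M. Pouzet, \emph{The profile of relations}, Glob. J. Pure Appl. Math. 2 (2006).

\bibitem[R]{R} E. Ramos, \emph{On the degree-wise coherence of $\FI_G$-modules}, arXiv:1606.04514.

\bibitem[SS1]{SS1} S. V. Sam and A. Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[SS2]{SS2} S. V. Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017).

\end{thebibliography}

\end{document}
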